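\documentclass[onecolumn,amsfonts,aps,prc,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Jet quenching with an arbitrary $T$-dependent running coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variation of radiative jet quenching from RHIC to LHC energies for an arbitrary running coupling $\alpha_s(Q,T)$. For independent soft gluon emission we show that the quenching exponent is an integral with a positive integrand, to all orders in opacity and for any temperature profile. This gives two-sided bounds on the suppression in a hotter plasma in terms of that in a colder one. It also gives a sum rule which relates a weighted average of $\gamma=-(\partial_{\ln Q}+\partial_{\ln T})\ln\alpha_s$ to three slopes of $R_{AA}$. These results need no parametrization of the coupling. They identify the property of the $T$-dependent coupling that slows the growth of quenching from RHIC to LHC, and give a sufficient condition for the data to imply thermal suppression of $\alpha_s$.
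\end{abstract}

\maketitle

{\bf 1. Introduction}.
Fast partons produced in $AA$ collisions lose energy in the quark-gluon plasma (QGP), mostly through induced gluon emission \cite{BDMPS,LCPI,W1,GLV}. The resulting suppression of high-$p_T$ hadrons depends strongly on the QCD coupling, so that data from RHIC and the LHC probe the in-medium $\alpha_s$ at different temperatures. The suppression grows with the collision energy more slowly than many calculations predict from the growth of the density \cite{Z11,HG,JET,BG}.

Zakharov \cite{Z20} studied this problem in the light-cone path integral (LCPI) approach \cite{LCPI}, with a coupling that stops growing below a momentum $Q_{fr}$. He compared two one-parameter families, $Q_{fr}={\rm const}$ and $Q_{fr}=\kappa T$. With the parameter fitted at the LHC, $\chi^2$ per point for the RHIC data is $4.4$--$4.8$ for the first family and $0.7$--$0.8$ for the second. He suggested that this is direct evidence of thermal suppression of $\alpha_s$, and later applied the model to light ions \cite{Z21}. Other analyses have extracted the transport coefficient $\hat q(T)$ by Bayesian methods, with \cite{JETSCAPE} and without \cite{Xie} a prescribed functional form. Several choices of the scales in $\alpha_s$ have been compared at first order in opacity \cite{FH}, and the data have been described by a scaling law based on the oscillator approximation \cite{Arleo,AF}. The spectrum can also be computed numerically to all orders in opacity for a given interaction \cite{CG,AAD,RC}. However, each of these calculations either selects a family of couplings or approximates the multiple scattering. They do not determine what the variation of quenching implies for a general function $\alpha_s(Q,T)$.

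In this paper we answer this question analytically, for the quenching factor of Baier, Dokshitzer, Mueller and Schiff \cite{BDMS}. The main difficulty is that the path integral for the spectrum oscillates, so an inequality between two couplings does not give an evident inequality between two spectra. We show that the oscillations can be removed from the quenching exponent. From this we obtain the bounds (\ref{eq:window}) and the sum rule (\ref{eq:sum}), which hold for every coupling at once. Our tools, contour rotation and the Feynman--Kac formula \cite{Simon}, are standard. The closest construction known to us is that of \cite{RC}, where the fixed coupling spectrum at real gluon energy is written as an average over random scattering centers. To our knowledge, the positive representation (\ref{eq:main}) and the inequalities that follow from it are new. We do not perform a new fit to the data.

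{\bf 2. Theoretical framework}.
We work at midrapidity, where the distance $t$ travelled by the parton equals the proper time. For a hard spectrum $\propto p^{-n}$, an energy loss $\varepsilon$ multiplies the yield by
\[
(1+\varepsilon/p)^{-n}=\frac{1}{\Gamma(n)}\int_0^\infty dy\,y^{n-1}e^{-y}\,e^{-y\varepsilon/p}\,.
\]
Averaging over independent soft emissions gives \cite{BDMS}
\beq
R_{AA}=\langle e^{-W(\nu)}\rangle\,,\qquad
W(\nu)=\int_0^\infty d\omega\,\frac{dI}{d\omega}\,(1-e^{-\nu\omega})\,.
\label{eq:R}
\eeq
Here $\nu=yz/p_T$, and $z$ is the momentum fraction of the hadron. The brackets denote the average over the trajectory, the parton species, $z$ and $y$. We need only that its weights are positive and normalized.

The induced spectrum, integrated over the transverse momentum \cite{LCPI,W1}, can be written as $\omega\,dI/d\omega={\rm Re}\,\Phi(-i\omega)$, where
\beq
\Phi(s)=\frac{2C_R}{s^2}\int\limits_{0<t_1<t_2}\!dt_1dt_2\int d^2\rho\;a(\rho,t_1,t_2)
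\left[(\bm\psi_2\cdot\bm\psi_1)_{V=0}-\bm\psi_2\cdot\bm\psi_1\right].
\label{eq:Phi}
\eeq
Here $C_R$ is the Casimir of the parton, $t_m=(t_1+t_2)/2$, and
\[
\bm\psi_1=\nabla_{\bm u}{\cal K}(\bm\rho,t_m|\bm u,t_1)\big|_{\bm u=0}\,,\qquad
\bm\psi_2=\nabla_{\bm u}{\cal K}(\bm u,t_2|\bm\rho,t_m)\big|_{\bm u=0}\,.
\]
The function ${\cal K}$ is the Green function of the two-dimensional equation
\beq
\partial_t{\cal K}=\left[\frac{\nabla^2-m^2}{2s}-V(\rho,t)\right]{\cal K}\,,
\label{eq:K}
\eeq
which at $s=-i\omega$ is the LCPI Schr\"odinger equation. As usual, the oscillating integrals in (\ref{eq:R}) and (\ref{eq:Phi}) are defined by an infinitesimal damping. We give $\omega$ a positive phase $\delta$, which is sent to zero at the end. The potential reads
\beq
V(\rho,t)=\int d^2q\,{\cal C}(q,t)\,[1-J_0(q\rho)]\,,\qquad
{\cal C}(q,t)=\frac{b(t)\,T^3\,\alpha_s^2(q,T)}{(q^2+\mu^2)^2}\,.
\label{eq:V}
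\eeq
The temperature profile $T=T(t)$ is arbitrary. The Debye mass $\mu$ and the gluon mass $m$ are functions of $T$. The dimensionless factor $b(t)\ge0$ contains the color factors and the ratio of the density to $T^3$. It vanishes beyond the path length $L$, where we set $T(t)=T(L)$.

The factor $a$ is the coupling at the emission vertices. For $a={\rm const}$ the $\rho$-integral joins the two Green functions, and (\ref{eq:Phi}) takes its familiar form. For a running coupling we follow \cite{Z20} in using the local temperatures, with the virtuality set by the transverse size halfway between the vertices:
\beq
a(\rho,t_1,t_2)=\left[\alpha_s(k/\rho,T(t_1))\,\alpha_s(k/\rho,T(t_2))\right]^{1/2}.
\label{eq:a}
\eeq
The constant $k>0$ is arbitrary. In \cite{Z20} the size $\rho$ is further replaced by its diffusion estimate. We do not make this replacement.

We assume that, for some constants $v$, $\rho_0$, $a_0$ and $0\le g<1$,
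\beq
0\le V\le v\min(1,\rho/\rho_0)\,,\qquad 0<a\le a_0\,[1+(\rho/\rho_0)^g]\,.
\label{eq:ass}
\eeq
This is true if $b$ is bounded, $T$ and $\mu$ lie between positive constants, and $\alpha_s$ is bounded or grows at small $Q$ no faster than $Q^{-g}$. We also take $\alpha_s$, $\mu$ and $m$ to be continuous and piecewise smooth, with bounded logarithmic derivatives.

We now bring $W$ to a positive form. The first step is to remove the gradients. For a radial function $f$,
\[
\nabla^2(\bm\rho f)=\bm\rho\,(f''+3f'/\rho)\,,
\]
and the operator on the right is the radial Laplacian in four dimensions. Let $G$ be the Green function of (\ref{eq:K}) in four dimensions. For $V=m=0$, a displacement $\rho$ and a time interval $\xi$, it equals $(s/2\pi\xi)^2\exp(-s\rho^2/2\xi)$. Comparison with the gradient of the free ${\cal K}$ gives $\bm\psi_1=2\pi\bm\rho\,G(\rho,t_m|0,t_1)$. Since $V$ is radial, this relation is preserved in every order in $V$. The same holds for $\bm\psi_2$. For radial integrands $\int d^2\rho\,(2\pi\rho)^2=4\pi\int d^4\rho$, and therefore
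\beq
\int d^2\rho\;a\,\bm\psi_2\cdot\bm\psi_1=4\pi\int d^4\rho\;G(0,t_2|\rho,t_m)\,a\,G(\rho,t_m|0,t_1)\,.
\label{eq:4d}
\eeq

For real $s>0$, Eq.~(\ref{eq:K}) is a diffusion equation with absorption. By the Feynman--Kac formula, its Green function is the free one times the average of the absorption factor over Brownian paths with fixed ends. With $\tau=t_2-t_1$ we obtain
\beq
\Phi(s)=\frac{2C_R}{\pi}\int\limits_{0<t_1<t_2}\frac{dt_1dt_2}{\tau^2}\;
\Ex_s\!\left[a\,e^{-M}(1-e^{-U})\right],\qquad
U=\int_{t_1}^{t_2}\!dt\,V(\rho(t),t)\,,\quad
M=\int_{t_1}^{t_2}\!dt\,\frac{m^2}{2s}\,.
\label{eq:FK}
\eeq
Here $\Ex_s$ is the average over four-dimensional Brownian paths that leave the origin at $t_1$ and return at $t_2$, and $a$ is taken at $\rho(t_m)$. In terms of $\xi_1=t-t_1$ and $\xi_2=t_2-t$, these paths have $\Ex_s\rho^2(t)=4\xi_1\xi_2/(s\tau)$.

The second step is to bound $\Phi$ at $s=|s|e^{i\phi}$ with $|\phi|<\pi/2$. The modulus of the free $G$ is at most $\cos^{-2}\phi$ times the free massless $G$ taken at $s'={\rm Re}\,s$. The term of order $V^N$ in (\ref{eq:4d}) contains $N+2$ free Green functions. Summing over $N\ge1$, we find
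\[
|\Phi(s)|\le\frac{2C_R}{\pi\cos^2\phi}\int\frac{dt_1dt_2}{\tau^2}\,
\Ex_{s'}\!\left[a\left(e^{U/\cos^2\phi}-1\right)\right]
\le C_\phi\int\frac{dt_1dt_2}{\tau^2}\,\Ex_{s'}[aU]\,,
\]
where we have used $U\le vL$. From (\ref{eq:ass}) and the H\"older inequality,
\[
\Ex_{s'}[a\,V(\rho(t),t)]\le\frac{a_0v}{\rho_0}\left(\frac{4\xi_1\xi_2}{s'\tau}\right)^{1/2}
\left[1+\left(\frac{\tau}{s'\rho_0^2}\right)^{g/2}\right].
\]
The integral $\int_0^td\xi_1\int_0^\infty d\xi_2\sqrt{\xi_1\xi_2}\,\tau^{(g-5)/2}$ converges and is proportional to $t^{(1+g)/2}$, and the remaining integral runs over $0<t<L$. Thus the series converges locally uniformly, $\Phi$ is analytic at ${\rm Re}\,s>0$, and
\beq
|\Phi(s)|\le{\rm const}\,\left(|s|^{-1/2}+|s|^{-(1+g)/2}\right)
\qquad\mbox{for}\quad|\phi|\le\pi/2-\delta\,.
\label{eq:bound}
\eeq

The third step is to rotate the contour in (\ref{eq:R}) from the ray $\arg\omega=\delta$ to the imaginary axis $\omega=is$. Between these rays $|1-e^{-\nu\omega}|\le\min(\nu|\omega|,2)$. By (\ref{eq:bound}), the arcs at zero and at infinity give no contribution, and the result does not depend on $\delta$. Since $\Phi(s)$ is real at $s>0$,
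\[
W(\nu)={\rm Re}\int_0^\infty\frac{ds}{s}\,(1-e^{-i\nu s})\,\Phi(s)
=\int_0^\infty\frac{ds}{s}\,(1-\cos\nu s)\,\Phi(s)\,.
\]
The weight $1-\cos\nu s$ is nonnegative. Inserting (\ref{eq:FK}), we arrive at our basic formula
\beq
W(\nu)=\int d\Sigma\;a\,e^{-M}\,(1-e^{-U})\,,\qquad
\int d\Sigma\equiv\frac{2C_R}{\pi}\int_0^\infty\frac{ds}{s}\,(1-\cos\nu s)
\int\limits_{0<t_1<t_2}\frac{dt_1dt_2}{\tau^2}\;\Ex_s\,.
\label{eq:main}
\eeq
The measure $d\Sigma$ is positive and depends neither on the medium nor on the coupling.

Two consequences are immediate. At fixed masses, any pointwise increase of $\alpha_s(Q,T)$ or of the density lowers $R_{AA}$. Also, the remainders of the Taylor series of $1-e^{-U}$ alternate in sign. The opacity expansion of $W$ therefore gives an upper bound when it is cut at an odd order, and a lower bound when it is cut at an even order, however opaque the medium is.

As a check, consider the first order with $a=\alpha_s={\rm const}$ and $m=0$. Integration of the free Green functions over $t_1$ and $t_2$ gives $\Phi_1=(4\alpha_sC_R/\pi)\int dt\int(d\rho/\rho)\,V\exp(-s\rho^2/2t)$. The integrals along the real and the imaginary $\omega$-axis are then both elementary, and both give
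\beq
W_1(\nu)=\frac{2\alpha_sC_R}{\pi}\int_0^Ldt\int_0^\infty\frac{d\rho}{\rho}\,V(\rho,t)\,
\ln\left(1+\frac{4\nu^2t^2}{\rho^4}\right).
\label{eq:W1}
\eeq
In the opposite limit of a dense medium, the oscillator approximation gives $\Phi\simeq(2\alpha_sC_R/\pi)\sqrt{\omega_c/s}$ with $\omega_c=\hat qL^2/2$. Our formula then gives $W\simeq(2\alpha_sC_R/\pi)\sqrt{2\pi\nu\omega_c}$, in agreement with Eq.~(21) of \cite{BDMS}.

{\bf 3. Analytical results}.
We compare a plasma $A$ with a plasma $B$ which is hotter by a factor $\lambda\ge1$ and whose size is scaled by a factor $\ell$:
\[
T_B(t)=\lambda\,T_A(t/\ell)\,,\qquad b_B(t)=b_A(t/\ell)\,.
\]
For central $0.2$ TeV Au+Au and $5.02$ TeV Pb+Pb collisions with Bjorken expansion we have $\ell\approx1$. The initial temperatures of \cite{Z20} give $\lambda=420/320\approx1.31$. We characterize the coupling by
\beq
\gamma=\gamma_Q+\gamma_T\,,\qquad
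\gamma_Q=-\frac{\partial\ln\alpha_s}{\partial\ln Q}\,,\qquad
\gamma_T=-\frac{\partial\ln\alpha_s}{\partial\ln T}\,,\qquad
r(Q,T)=\frac{\alpha_s(\lambda Q,\lambda T)}{\alpha_s(Q,T)}\,.
\label{eq:gamma}
\eeq
These quantities are related by $\ln r=-\int_0^{\ln\lambda}du\,\gamma(e^uQ,e^uT)$.

In formula (\ref{eq:main}) for the plasma $B$ we substitute $t\to\ell t$, $s\to\ell\lambda^2s$, $\rho\to\rho/\lambda$ and $q\to\lambda q$. This maps the Brownian paths onto Brownian paths, and it leaves $d\Sigma$ unchanged if $\nu$ is replaced by $\nu_B=\nu/(\ell\lambda^2)$. Let $U[f]$ denote $U$ with the kernel ${\cal C}$ multiplied by $f(q,T)$. Then
\beq
W_B(\nu_B)=\int d\Sigma\;r_v\,a\,e^{-M'}\left(1-e^{-\ell\lambda\,U[r^2h]}\right),\qquad
h=\left[\frac{q^2+\mu^2(T)}{q^2+\mu^2(\lambda T)/\lambda^2}\right]^2 .
\label{eq:scale}
\eeq
Here $a$ and $U$ refer to the plasma $A$. The factor $r_v$ is the geometric mean of $r$ at the two vertices, and $M'$ is $M$ with $m(T)$ replaced by $m(\lambda T)/\lambda$. We call the masses thermal if both are proportional to $T$. In this case $h=1$ and $M'=M$. More generally, if $\mu/T$ and $m/T$ do not increase with $T$, then $h\ge1$ and $M'\le M$. We assume this weaker condition throughout. It allows for the constant gluon mass used in \cite{Z20}.

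Our first result is a two-sided bound. If $r_-\le r\le r_+$ and the masses are thermal, then for every trajectory, parton species and $\nu$,
\beq
w_-\le\frac{W_B(\nu_B)}{W_A(\nu)}\le w_+\,,\qquad
w_-=r_-\min(1,\ell\lambda r_-^2)\,,\quad
w_+=r_+\max(1,\ell\lambda r_+^2)\,.
\label{eq:window}
\eeq
The lower bound does not require thermal masses. To prove (\ref{eq:window}), note that $r_-^2U\le U[r^2]\le r_+^2U$, because $1-J_0\ge0$. The function $1-e^{-U}$ is increasing and concave, and it vanishes at $U=0$. Hence for any $\zeta>0$
\[
\min(1,\zeta)\,(1-e^{-U})\le1-e^{-\zeta U}\le\max(1,\zeta)\,(1-e^{-U})\,.
\]
We apply this with $\zeta=\ell\lambda r_\pm^2$ under the integral in (\ref{eq:scale}), which is legitimate since $d\Sigma\ge0$. This gives (\ref{eq:window}).

The bounds can be folded with any weights in (\ref{eq:R}). If the weights are the same for the two systems, Jensen's inequality gives
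\[
[R_A(p_T)]^{\max(1,w_+)}\le R_B(\ell\lambda^2p_T)\le[R_A(p_T)]^{\min(1,w_-)}\,.
\]
For $\gamma=0$ and $\ell\lambda=1$ the bounds coincide, and we recover the conformal scaling at fixed $TL$ discussed in \cite{BT}.

For a fixed coupling and $\ell\lambda\ge1$ the lower bound can be strengthened to
\beq
W_B(\nu)\ge W_A(\ell^2\lambda^3\nu)\,.
\label{eq:fixed}
\eeq
Indeed, in this case $V\propto1-\mu\rho K_1(\mu\rho)$, and $2V-\rho\,\partial_\rho V\propto2-(\mu\rho)^2K_2(\mu\rho)\ge0$. Thus $V/\rho^2$ decreases, and $\ell\lambda V(\rho)\ge V(\sqrt{\ell\lambda}\,\rho)$. Stretching the paths by $\sqrt{\ell\lambda}$ amounts to dividing $s$ by $\ell\lambda$, and the same change of $s$ only increases $M$. Therefore (\ref{eq:scale}) is at least $W_A(\ell\lambda\nu)$, which is (\ref{eq:fixed}). For $\ell=1$ this says that the energy scale of quenching grows at least as fast as the density. A slower growth excludes a fixed coupling at any opacity.

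\begin{table}
\begin{tabular}{c|cccccc}
\hline
$\gamma$ & $-1$ & $0$ & $1/3$ & $1/2$ & $2/3$ & $1$\\
\hline
$w_-$ & ~$1.31$~ & ~$1$~ & ~$0.91$~ & ~$0.87$~ & ~$0.76$~ & ~$0.58$~\\
$w_+$ & $2.97$ & ~$1.31$~ & $1$ & $0.87$ & $0.83$ & $0.76$\\
\hline
$Q_*$ (GeV) & & & $4.0$ & $1.5$ & $0.90$ & $0.54$\\
\hline
\end{tabular}
\caption{The bounds (\ref{eq:window}) on the ratio of the LHC and RHIC quenching exponents for constant $\gamma$, $\ell=1$ and $\lambda=420/320$. The last row gives the momentum at which (\ref{eq:gZ}) takes this value of $\gamma$.}
\end{table}

For constant $\gamma$ and $\ell=1$ the ratio in (\ref{eq:window}) lies between $\lambda^{-\gamma}$ and $\lambda^{1-3\gamma}$. These numbers are shown in Table I. Any coupling with $\gamma\le0$ everywhere gives a ratio of at least one. For thermal masses, any coupling with $\gamma\ge1/3$ everywhere gives a ratio of at most one. At $\gamma=1/2$ the two bounds meet:
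\beq
W_B(\nu/\lambda^2)=\lambda^{-1/2}\,W_A(\nu)\,.
\label{eq:half}
\eeq

Let us apply these results to the couplings of \cite{Z20}, which can be written as
\[
\alpha_s=\frac{2\pi}{9\ln(Q_*/\Lambda)}\,\min\left(1,\frac{Q}{cQ_{fr}}\right),\qquad Q_*=\max(Q,Q_{fr})\,,
\]
with $\Lambda=200$ MeV and $c<1$. For $Q_{fr}=\kappa T$ the second factor depends only on $Q/T$. Therefore, for all $Q$ and any $c$,
\beq
\gamma=\frac{1}{\ln(Q_*/\Lambda)}\,,\qquad r=\frac{1}{1+\gamma\ln\lambda}\,.
\label{eq:gZ}
\eeq
For constant $Q_{fr}$ this expression for $\gamma$ holds only at $Q>Q_{fr}$. On the plateau $\gamma=0$, and at $Q<cQ_{fr}$ we have $\gamma=-1$. In the soft region the two families thus lie on opposite sides of Table I.

For the $T$-dependent family the bounds can be made explicit. We take $\ell=1$, $\lambda=420/320$, thermal masses, the LHC value $\kappa=3.28$ of \cite{Z20}, and $150\le T_A\le320$ MeV. Then $0.767<r<1$, and $\lambda r^2>1$ only for $q>\Lambda\exp[\ln\lambda/(\sqrt\lambda-1)]\approx1.3$ GeV. We obtain
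\beq
0.59\,W_A(\nu)\le W_B(\nu/\lambda^2)\le W_A(\nu)+\delta W_1(\nu)\,.
\label{eq:Zbound}
\eeq
Here $\delta W_1$ is the single scattering integral (\ref{eq:W1}), with the maximal value of the coupling in front and with the kernel $(\lambda r^2-1)\,{\cal C}$ restricted to the region $\lambda r^2>1$. The left inequality is (\ref{eq:window}). The right one follows from (\ref{eq:scale}), since $r_v\le1$, $e^{-M}\le1$ and $1-e^{-U-\delta U}\le1-e^{-U}+\delta U$ for $\delta U\ge0$. So for this coupling any growth of the rescaled exponent must come from scatterings with $q>1.3$ GeV, and it is bounded by their first order contribution.

Our second result replaces the extreme values of $\gamma$ by an average. Let $D_T$, $D_L$ and $D_p$ be the derivatives of $-\ln R_{AA}$ with respect to $\ln\lambda$, $\ln\ell$ and $-\ln p_T$ at $\lambda=\ell=1$. Each is taken with the other two variables and the weights in (\ref{eq:R}) held fixed. We write $\langle F\rangle_*=\langle Fe^{-W}\rangle/R_{AA}$ and define
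\[
X=\langle W\rangle_*\,,\qquad Y=\Big\langle\int d\Sigma\;a\,e^{-M}\,Ue^{-U}\Big\rangle_*\,.
\]
For any function $f(Q,T)$ we put
\beq
\bar f=\frac{1}{X+2Y}\,\Big\langle\int d\Sigma\;a\,e^{-M}\left\{(1-e^{-U})f_v+2e^{-U}U[f]\right\}\Big\rangle_*\,,
\label{eq:avg}
\eeq
where $f_v$ is the arithmetic mean of $f$ at the two vertices. The weights in (\ref{eq:avg}) are positive and $\bar1=1$, so $\bar f$ lies between the extreme values of $f$. These weights show which $Q$ and $T$ the measurement probes, because by (\ref{eq:main}) a small change of the coupling changes $-\ln R_{AA}$ by $(X+2Y)\,\overline{\delta\ln\alpha_s}$.

We now differentiate (\ref{eq:scale}) with respect to $\ln\ell$ and $\ln\lambda$. This may be done under the integral, since every term is bounded by a constant times $aU$, which is integrable by the estimate leading to (\ref{eq:bound}). After averaging we find
\[
D_L-D_p=Y\,,\qquad D_T-2D_p=Y-(X+2Y)\,\bar\gamma+\Delta\,,
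\]
where
\[
\Delta=\Big\langle\int d\Sigma\;a\,e^{-M}\left\{e^{-U}U\!\left[\frac{\partial h}{\partial\ln\lambda}\right]
-(1-e^{-U})\frac{\partial M'}{\partial\ln\lambda}\right\}\Big\rangle_*\ \ge\ 0\,.
\]
For thermal masses $\Delta=0$. Combining the two relations gives the sum rule
\beq
(X+2Y)\,\bar\gamma=S+\Delta\,,\qquad S=D_L+D_p-D_T\,,\qquad Y=D_L-D_p\,.
\label{eq:sum}
\eeq
The quantity $X$ obeys $Y\le X\le-\ln R_{AA}$. The first inequality follows from $Ue^{-U}\le1-e^{-U}$. The second is Jensen's inequality applied to $\langle e^{W}\rangle_*=1/R_{AA}$. Hence for $S\ge0$
\beq
\frac{D_L+D_p-D_T}{2(D_L-D_p)-\ln R_{AA}}\ \le\ \bar\gamma\ \le\ \frac{D_L+D_p-D_T}{3(D_L-D_p)}\,,
\label{eq:gbounds}
\eeq
where only the upper bound requires thermal masses. Both sides contain only $R_{AA}$ and its slopes. The size and form of the coupling, the opacity, the temperature profile and the constant $k$ have dropped out.

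We can now say when the data imply thermal suppression. Since the average is linear and positive, (\ref{eq:gbounds}) shows that every coupling with $\gamma_Q\le\gamma_0$ has
\beq
\bar\gamma_T\ \ge\ \frac{S}{2Y-\ln R_{AA}}-\gamma_0\,.
\label{eq:crit}
\eeq
A positive right-hand side excludes all $T$-independent couplings with $\gamma_Q\le\gamma_0$. Some assumption about the $Q$-dependence is unavoidable in an argument based only on the change of quenching from RHIC to LHC. The purely thermal coupling $\alpha_s\propto T^{-1/2}$ and the $T$-independent coupling $\alpha_s\propto Q^{-1/2}$ both satisfy (\ref{eq:ass}). For thermal masses both obey the same relation (\ref{eq:half}), on every trajectory and at every $\nu$, although the shapes of $W_A(\nu)$ may differ. In \cite{Z20} the necessary assumption is supplied by the ansatz, motivated by lattice results, that $\alpha_s$ does not grow below $Q_{fr}$.

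To illustrate the use of (\ref{eq:sum}), suppose that $R_{AA}$ depends only on $p_T/\bar\varepsilon$, with $\bar\varepsilon\propto(A_\perp^{-1}dN_{ch}/dy)^\eta L^\beta$, where $A_\perp$ is the overlap area. For Bjorken expansion the multiplicity per unit area scales as $\ell\lambda^3$. Then $D_T=3\eta D_p$ and $D_L=(\eta+\beta)D_p$, and for thermal masses
\[
|\bar\gamma|\le\frac{|1+\beta-2\eta|}{3(\eta+\beta-1)}\,.
\]
The fit of \cite{AF} assumes $\eta=1$ and gives $\beta=1.02^{+0.09}_{-0.06}$. Taken literally, this would mean $|\bar\gamma|<0.04$, far below the values (\ref{eq:gZ}) at momenta of order $1$ GeV. This is not a determination of $\bar\gamma$: the exponent $\eta$ was not fitted, the quark and gluon fractions differ between RHIC and the LHC, and $\Delta$ need not vanish. It shows that a fit with free $\eta$, corrected for the parton composition, would test the conclusion of \cite{Z20} without an ansatz for $\alpha_s$.

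The above results refer to the soft gluon limit, whose corrections are of order $1/\sqrt n$ \cite{BDMS}. They have an exact counterpart at finite gluon fraction $x$. For the $q\to gq$ process with quark energy $E$, the LCPI spectrum is \cite{LCPI}
\[
\frac{dP}{dx}=\frac{1+(1-x)^2}{2x}\,{\rm Re}\,\Phi(-iEx(1-x))\,.
\]
Here $m^2$ is replaced by a nonnegative combination of the squared quark and gluon masses, and $j(\rho)=1-J_0(q\rho)$ in (\ref{eq:V}) is replaced by $\frac12[j(\rho)+j((1-x)\rho)]-\frac1{18}j(x\rho)$. The last expression is nonnegative, because the inequality $|\sin(\theta_1-\theta_2)|\le|\sin\theta_1|+|\sin\theta_2|$ gives $j(x\rho)\le2[j(\rho)+j((1-x)\rho)]$. Let us average the exponent $\int_0^1dx\,[1-(1-x)^{n-1}]\,dP/dx$ over $E>0$ with the weight $2E_0/[\pi(E^2+E_0^2)]$, and rotate the $E$-contour as before. The principal value along the imaginary axis is purely imaginary and drops out. The half-residue at $E=iE_0$ gives $\Phi(E_0x(1-x))$. The averaged exponent thus has the form (\ref{eq:main}) with another positive measure, and (\ref{eq:window}) and (\ref{eq:sum}) hold for it with $1/E_0$ in place of $\nu$. We have not proved them at finite $x$ for a sharp value of $E$.

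{\bf 4. Summary}.
We have shown that, for independent soft gluon emission, the quenching exponent has the positive representation (\ref{eq:main}) to all orders in opacity, for an arbitrary temperature profile and an arbitrary coupling $\alpha_s(Q,T)$. This allows one to go from the comparison of two parametrizations made in \cite{Z20} to statements about all couplings. The LHC exponent is bounded in terms of the RHIC one by (\ref{eq:window}), where the coupling enters only through $\gamma=\gamma_Q+\gamma_T$. For a fixed coupling the energy scale of quenching must grow at least as fast as the density. For the $T$-dependent coupling of \cite{Z20} with thermal masses, the rescaled exponent can grow only through hard scatterings. The sum rule (\ref{eq:sum}) bounds the average of $\gamma$ by the slopes of $R_{AA}$, and (\ref{eq:crit}) is a sufficient condition for these slopes to imply thermal suppression of $\alpha_s$.

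Our derivation does not include collisional energy loss, correlations between emissions, or a kinematic cut on the gluon transverse momentum. Whether the present data satisfy the condition (\ref{eq:crit}) remains to be determined by an analysis that accounts for the different hard spectra at RHIC and the LHC.

\begin{thebibliography}{99}

\bibitem{BDMPS} R.~Baier, Yu.L.~Dokshitzer, A.H.~Mueller, S.~Peign\'e, and D.~Schiff, Nucl. Phys. B {\bf 483}, 291 (1997).

\bibitem{LCPI} B.G.~Zakharov, JETP Lett. {\bf 63}, 952 (1996); {\bf 65}, 615 (1997).

\bibitem{W1} U.A.~Wiedemann, Nucl. Phys. B {\bf 588}, 303 (2000).

\bibitem{GLV} M.~Gyulassy, P.~L\'evai, and I.~Vitev, Nucl. Phys. B {\bf 594}, 371 (2001).

\bibitem{Z11} B.G.~Zakharov, arXiv:1105.2028.

\bibitem{HG} W.A.~Horowitz and M.~Gyulassy, Nucl. Phys. A {\bf 872}, 265 (2011).

\bibitem{JET} K.M.~Burke {\it et al.} (JET Collaboration), Phys. Rev. C {\bf 90}, 014909 (2014).

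\bibitem{BG} B.~Betz and M.~Gyulassy, JHEP {\bf 08}, 090 (2014), arXiv:1404.6378.

\bibitem{Z20} B.G.~Zakharov, {\it Jet quenching with $T$-dependent running coupling}, arXiv:2011.01526.

\bibitem{Z21} B.G.~Zakharov, arXiv:2105.09350.

\bibitem{JETSCAPE} S.~Cao {\it et al.} (JETSCAPE Collaboration), Phys. Rev. C {\bf 104}, 024905 (2021).

\bibitem{Xie} M.~Xie, W.~Ke, H.~Zhang, and X.-N.~Wang, Phys. Rev. C {\bf 108}, L011901 (2023).

\bibitem{FH} C.~Faraday and W.A.~Horowitz, arXiv:2505.14568.

\bibitem{Arleo} F.~Arleo, Phys. Rev. Lett. {\bf 119}, 062302 (2017).

\bibitem{AF} F.~Arleo and G.~Falmagne, arXiv:2212.01324.

\bibitem{CG} S.~Caron-Huot and C.~Gale, Phys. Rev. C {\bf 82}, 064902 (2010).

\bibitem{AAD} C.~Andres, L.~Apolin\'ario, and F.~Dominguez, JHEP {\bf 07}, 114 (2020).

\bibitem{RC} M.~Rodr\'iguez Calvo, arXiv:2611.11606.

\bibitem{BDMS} R.~Baier, Yu.L.~Dokshitzer, A.H.~Mueller, and D.~Schiff, JHEP {\bf 09}, 033 (2001), arXiv:hep-ph/0106347.

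\bibitem{Simon} B.~Simon, {\it Functional Integration and Quantum Physics} (Academic Press, New York, 1979).

\bibitem{BT} G.~Ba\c{s}ar and D.~Teaney, Phys. Rev. C {\bf 90}, 054903 (2014).

\end{thebibliography}

\end{document}
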